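# Small data solutions of the Vlasov–Poisson system under a critical moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence, optimal decay and scattering (modified in dimension 3) for the Vlasov–Poisson system in every dimension $n\ge3$ and for both signs of the force, assuming that a single scale-invariant quantity is small. One may take $\|f_0\|_\infty^2\iint|x|^3|f_0|$ if $n=3$, and $\|f_0\|_\infty^{(n-2)/2}\iint|v|^{n(n-4)/2}|f_0|$ if $n\ge4$. The data are Schwartz functions whose derivatives and higher moments may be arbitrarily large. For the attractive force, the order of the moment cannot be lowered. The density obeys the dispersive estimate of free transport up to a factor 2. For data of any size, we show that optimal decay is equivalent to the finiteness of one space-time norm of the density.

## 1 Introduction

A proof of decay for small solutions of a kinetic equation has two parts:

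1. a dispersive estimate for free transport;
2. an argument showing that the self-consistent force does not destroy the dispersion.

In the method of characteristics [BD] and in Smulevici's vector field method [Sm], the second part controls every trajectory. The price is the smallness of derivatives or of weighted pointwise norms of the data. We show that it is enough to control most trajectories. This reduces the smallness assumption to one moment, of the order dictated by scaling.

We consider, for $x,v\in\mathbb R^n$ and $n\ge3$,
$$\partial_tf+v\cdot\nabla_xf+\mu\nabla_x\phi\cdot\nabla_vf=0,\qquad -\Delta\phi=\rho(f):=\int f\,dv,\qquad f(0)=f_0. \tag{1}$$
Here $\Delta=\sum\partial_{x^i}^2$, and the force is attractive for $\mu=1$ and repulsive for $\mu=-1$. The function $f_0$ may change sign. Write $\Lambda=\|f_0\|_{L^\infty}$ and $\|f_0\|_{L^1_xL^q_v}=\int\|f_0(x,\cdot)\|_{L^q}dx$, and define $L^1_vL^q_x$ symmetrically. Set
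$$
\mathcal A[f_0]=\begin{cases}
\min\Big\{\Lambda^2\displaystyle\iint|x|^3|f_0|,\ \ \Lambda\|f_0\|^2_{L^1_xL^2_v}\Big\},&n=3,\\[3mm]
\min\Big\{\Lambda^{\frac{n-2}2}\displaystyle\iint|v|^{\frac{n(n-4)}2}|f_0|,\ \ \Lambda\|f_0\|^{\frac{n-2}2}_{L^1_vL^{(n-2)/2}_x}\Big\},&n\ge4.
\end{cases}
$$

**Theorem 1.1.** *Let $n\ge3$ and $\mu=\pm1$. There is $\epsilon_n>0$, depending only on $n$, such that for every $f_0\in\mathcal S(\mathbb R^{2n})$ with $\mathcal A[f_0]\le\epsilon_n$, the solution of (1) is global and has the following properties for $t>0$.*

1. ***Dispersive estimate.***
$$\|\rho(|f|)(t)\|_{L^\infty}\le 2\,t^{-n}\|f_0\|_{L^1_xL^\infty_v}.$$

2. ***Space and time decay of the density.*** *For every multi-index $\alpha$,*
$$|\partial_x^\alpha\rho(f)(t,x)|\le C_{\alpha,f_0}(1+t+|x|)^{-n-|\alpha|}.$$

3. ***Space and time decay of the force.*** *For every multi-index $\alpha$,*
$$|\partial_x^\alpha\nabla\phi(t,x)|\le C_{\alpha,f_0}(1+t+|x|)^{1-n-|\alpha|}.$$

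4. ***Global bounds and scattering.*** *If $n\ge4$, let $h(t,x,v)=f(t,x+tv,v)$. If $n=3$, the limit $E_\infty(v)=\lim_{t\to\infty}\mu t^2\nabla\phi(t,tv)$ exists, and we let $h(t,x,v)=f(t,x+tv-E_\infty(v)\log t,v)$. Then $h(t)$ is bounded in $\mathcal S(\mathbb R^{2n})$ for $t\ge1$ and converges there as $t\to\infty$.*

Negative times follow by the reflection $(t,v)\mapsto(-t,-v)$.

**Remark 1.2.** The main theorem of [Sm] assumes that a norm $E_{N,\delta}[f_0]\gtrsim\|f_0\|_{W^{N,1}}$ is small, with $N>2n$. By Sobolev embedding, the second quantity in the definition of $\mathcal A$ is then small. For Schwartz data our hypothesis is therefore weaker.

We recover the estimates of [Sm] at all orders, with constants depending on $f_0$. For the vector fields $Z$ entering $E_{N,\delta}$, items 2 and 3 give the bounds on $\rho(Z^\alpha f)$, $\nabla Z^\alpha\phi$ and $\nabla^2Z^\alpha\phi$. Item 4 bounds $E_{N,\delta}[f(t)]$ uniformly in time if $n\ge4$. If $n=3$, it does so with the modified vector fields of [Sm] replaced by those induced by the change of variables defining $h$.

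**Remark 1.3.** The quantity $\mathcal A$ is invariant under both scalings of (1). For $\mu=1$ and $n\neq4$, no moment of lower order can be used (Proposition 4.4). For $n=4$ the order is already zero.

**Remark 1.4.** The characteristics stay Lipschitz-close to straight lines when $\int_0^\infty t\|\nabla^2\phi\|_{L^\infty}dt$ is small. Under our hypothesis, this integral can be arbitrarily large already for the free solution (Remark 4.5).

**Remark 1.5.** For data of any size, Theorem 4.3 characterizes the solutions that decay optimally. In dimension 3 the condition is $\int_0^\infty t^4\|\rho(|f|)\|_{L^3}^3dt<\infty$. We do not decide whether it holds for all nonnegative data when the force is repulsive.

### Previous work and discussion

Bardos and Degond [BD] proved optimal time decay for small solutions in dimension 3. Hwang, Rendall and Velázquez [HRV] treated derivatives and all $n\ge3$. Spatial decay and bounds for commuted fields were obtained in [Sm]. Duan [D] reduced the hypothesis of [Sm] to $L^1$ bounds on the data and its derivatives, and X. Wang [Wa] gave a Fourier approach. Schaeffer [Sc] showed that, for compactly supported data in dimension 3, the derivatives need not be small. For modified scattering, see [CK, IPWW, FOPW] and the recent work of Bigorgne [B]. Sufficient conditions for large solutions to decay optimally appear in [Sc, P]. To our knowledge, the smallness of a moment of bounded data was not known to imply optimal decay for $n=3$ or $n\ge5$.

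Dimension 4 is the easiest case of Theorem 1.1, because $\mathcal A=\|f\|_{L^\infty}\|f\|_{L^1}$ is conserved. For nonnegative data in that dimension, Katriadakis [K] proved global existence without smallness for the repulsive force. Lemou, Méhats and Raphaël [LMR] found sharp existence criteria for weak solutions with the attractive force. The paper [K], like that of Z. Wang [Wz], obtains space-time bounds on the density by compensated integrability, which we do not use.

Several ideas below are borrowed. Following Crippa and De Lellis [CDL], we select trajectories by integrating a maximal function along them; see [BBC] for a related use in the Vlasov–Poisson system. Lemma 3.2 adapts the $TT^*$ proof of the kinetic Strichartz estimates [CP]. Splitting the past into a recent and a remote part goes back to Lions and Perthame [LP]. The conformal change of variables is used in [LMR, FOPW].

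### Outline of the paper

Section 2 fixes the notation. Section 3 divides the density into a good and a bad part and estimates each. Section 4 states the precise results. Section 5 proves the bounds on the density, and Section 6 treats derivatives and scattering.

## 2 Preliminaries

We assume $f_0\in\mathcal S(\mathbb R^{2n})$ and $f_0\neq0$. The classical iteration scheme gives a unique maximal solution $f\in C^1([0,T_*);\mathcal S)$. It is constant along the characteristics, whose flow preserves volume. We label characteristics by their initial point $z=(x,v)$, and put on labels the measure $dm=|f_0(z)|\,dz$.

Up to the end of Section 5, the constants in $\lesssim$ depend only on $n$ and on Lebesgue exponents.

### 2.1 The two frames

A *frame* is one of the following choices of variables $(s,y,w)$ and coefficient $a$:
$$\text{Galilean: }\ (s,y,w)=(t,x,v),\quad a(s)=1;$$
$$\text{conformal: }\ (s,y,w)=\Big(-\frac1t,\ \frac xt,\ tv-x\Big),\quad a(s)=|s|^{n-4}.$$
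In both cases $dy\,dw=dx\,dv$. We write
$$g(s,y,w)=f(t,x,v),\qquad \varrho=\int|g|\,dw,\qquad E=\mu\nabla_y(-\Delta_y)^{-1}\!\int g\,dw .$$
In the conformal frame, $\varrho(s,y)=t^n\rho(|f|)(t,ty)$ and $E(s,y)=\mu t^{n-1}\nabla\phi(t,ty)$. A direct computation shows that in either frame the characteristics $(Y,W)(s,z)$ solve
$$\frac{dY}{ds}=W,\qquad \frac{dW}{ds}=a(s)E(s,Y). \tag{2}$$

We start the frame at a time $t_1\in[0,T_*)$ and call $s_0$ the corresponding value of $s$. Thus $s_0=-\infty$ for the conformal frame with $t_1=0$. Let
$$\pi(z)=\lim_{s\downarrow s_0}W(s,z).$$
If $t_1=0$, then $\pi(x,v)=v$ in the Galilean frame and $\pi(x,v)=-x$ in the conformal frame.

### 2.2 The maximal function

Let $M$ be the Hardy–Littlewood maximal operator. For $F\in C^1(\mathbb R^n)$ and all $y,y'$, one has [BH]
$$|F(y)-F(y')|\le C_n|y-y'|\big(M|\nabla F|(y)+M|\nabla F|(y')\big).$$
Set $G(s,\cdot)=C_nM|\nabla E(s,\cdot)|$. This function is lower semicontinuous, and bounded on compact time intervals. By the inequality above, the maximal theorem and the Calderón–Zygmund inequality,
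$$|E(s,y)-E(s,y')|\le|y-y'|\big(G(s,y)+G(s,y')\big),\tag{3}$$
$$\|G(s)\|_{L^q}\lesssim\|\varrho(s)\|_{L^q},\qquad 1<q<\infty.\tag{4}$$

## 3 Decay of velocity averages along the nonlinear flow

The Bardos–Degond estimate for free transport follows from the change of variables $v\mapsto x-tv$. We perform this change of variables on a subset of the velocities, and then estimate the measure of the complement. This section applies to either frame and uses no smallness assumption.

### 3.1 Good trajectories

Define $\kappa\in(0,1/4)$ by $(1-4\kappa)^{-n}=3/2$. For $s_0\le u\le s$, let
$$\Gamma(u,s,z)=\int_u^s(s-u')\,a(u')\,G(u',Y(u',z))\,du'.$$
A label $z$ is *good at time $s$* if $\Gamma(s_0,s,z)\le\kappa$, and *bad* otherwise. We split accordingly
$$\varrho=\varrho^{\rm g}+\varrho^{\rm b}.$$
For a Borel set $B$ of labels, $\varrho^{\rm g}_B$ is the part of $\varrho^{\rm g}$ carried by labels in $B$.

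When a point $(s,y)$ is fixed, we identify $w\in\mathbb R^n$ with the label of the characteristic passing through $(y,w)$ at time $s$. We then set
$$\mathcal G_u=\{w:\Gamma(u,s,w)\le\kappa\}.$$
These sets increase with $u$, and $\mathcal G_{s_0}$ is the set of good velocities.

**Lemma 3.1.** *Fix $(s,y)$. For every Borel function $\psi\ge0$ on $\mathbb R^n$ and every $u\in(s_0,s)$,*
$$\int_{\mathcal G_u}\psi(Y(u,w))\,dw\le\frac{3}{2(s-u)^n}\int\psi,\tag{5}$$
$$\int_{\mathcal G_{s_0}}\psi(\pi(w))\,dw\le\frac32\int\psi.\tag{6}$$

*Proof.* Let $w,w'\in\mathcal G_u$, and let $(\delta Y,\delta W)$ be the difference of their characteristics. Put
$$e=\sup_{[u,s]}|\delta W-(w-w')|.$$
Since $\delta Y(s)=0$, we have $|\delta Y(u')|\le(s-u')(|w-w'|+e)$ on $[u,s]$. By (2) and (3), $e\le2\kappa(|w-w'|+e)$, so $e\le4\kappa|w-w'|$. Consequently
$$|\delta Y(u)|\ge(1-4\kappa)(s-u)|w-w'|,\qquad|\delta W(u)|\ge(1-4\kappa)|w-w'|.$$
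If a map multiplies distances by at least $L$, the preimage of a Borel set $U$ has measure at most $L^{-n}|U|$. This gives (5). For $w,w'\in\mathcal G_{s_0}$, we let $u\downarrow s_0$ in the second inequality and obtain (6). ∎

### 3.2 A space-time estimate for the good part

**Lemma 3.2.** *For every Borel set $B$ of labels and every $\lambda>0$,*
$$\big|\{(s,y):\varrho^{\rm g}_B(s,y)>\lambda\}\big|\lesssim\Lambda^{1/n}\,m(B)^{1+1/n}\,\lambda^{-1-2/n}.$$

*Proof.* By summation over dyadic levels, it suffices to bound the measure of
$$U=\{(s,y):s\in I,\ \lambda<\varrho^{\rm g}_B\le2\lambda\}$$
uniformly over compact intervals $I$. The slices of $U$ satisfy $|U_s|\le m(B)/\lambda$, so $|U|<\infty$.

Let $B_s$ be the set of $z\in B$ that are good at time $s$ and satisfy $Y(s,z)\in U_s$. Then
$$\lambda|U_s|\le m(B_s)\le2\lambda|U_s|.$$
For $u<s$, apply (5) with $\psi=1_{U_u}$ and integrate over $y\in U_s$. Together with the last bound, this gives
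$$m(B_s\cap B_u)\le|U_s|\min\Big\{2\lambda,\ \frac{3\Lambda m(B)}{2\lambda(s-u)^n}\Big\}.$$
The integral of the right side over $u<s$ is $\lesssim\lambda|U_s|(\Lambda m(B)/\lambda^2)^{1/n}$. By the Cauchy–Schwarz inequality,
$$(\lambda|U|)^2\le\Big(\int_B\int1_{B_s}\,ds\,dm\Big)^2\le2m(B)\iint_{u<s}m(B_s\cap B_u)\,du\,ds\lesssim m(B)\,\lambda|U|\Big(\frac{\Lambda m(B)}{\lambda^2}\Big)^{1/n}.$$
The claim follows. ∎

### 3.3 Bad trajectories

Fix $(s,y)$. For a measurable set $J\subset(s_0,s)$, define
$$\Omega_J=\Big\{w:\int_J(s-u)\,a(u)\,G(u,Y(u,w))\,1_{\mathcal G_u}(w)\,du\ge\frac\kappa2\Big\}.$$
The factor $1_{\mathcal G_u}$ stops a backward trajectory when $\Gamma$ exceeds $\kappa$. Until that moment, (5) applies to it.

**Lemma 3.3.** *If $(s_0,s)=J\cup J'$, every bad velocity lies in $\Omega_J\cup\Omega_{J'}$. Moreover, for $1<q<\infty$,*
$$|\Omega_J|^{1/q}\lesssim\int_J(s-u)^{1-n/q}\,a(u)\,\|\varrho(u)\|_{L^q}\,du.\tag{7}$$

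*Proof.* The function $u\mapsto\Gamma(u,s,w)$ is continuous and nonincreasing, and vanishes at $u=s$. If $w$ is bad, the integral defining $\Omega_{(s_0,s)}$ therefore equals $\kappa$. This proves the first assertion.

Let $\Omega\subset\Omega_J$ have finite measure. By Hölder's inequality in $w$ and (5) with $\psi=G(u,\cdot)^q$,
$$\frac\kappa2|\Omega|\le\int_J(s-u)\,a(u)\,|\Omega|^{1-1/q}\Big(\frac{3\|G(u)\|^q_{L^q}}{2(s-u)^n}\Big)^{1/q}du.$$
Now use (4) and take the supremum over $\Omega$. ∎

The next lemma will limit how often a trajectory can become bad within a short time.

**Lemma 3.4.** *Let $\gamma\ge0$ be measurable on $\mathbb R$, let $\theta\ge1$, and set*
$$H(s)=\sup\Big\{\tau^{-\theta}:\ \tau>0,\ \ \tau^{\theta-1}\int_{s-\tau}^s\gamma\ge\frac\kappa2\Big\},\qquad \sup\emptyset=0.$$
*Then $\|H\|_{L^q}\lesssim\|\gamma\|_{L^q}$ for $1<q<\infty$. If $\theta=2$ and $\gamma$ is bounded with compact support, this also holds for $q=1$.*

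*Proof.* We have $H(s)\le\frac2\kappa\sup_\tau\frac1\tau\int_{s-\tau}^s\gamma$, so the case $q>1$ follows from the maximal theorem.

For the endpoint, let $\omega$ solve $\omega'=\gamma-\omega^2$ and vanish to the left of the support of $\gamma$. Then $0\le\omega\le\|\gamma\|_{L^1}$ and $\int\omega^2\le\int\gamma$. Let $\tau$ be admissible in the definition of $H(s)$. We claim that $\tau\omega(s)\ge\kappa/6$.

We may assume $\tau\omega(s)\le1/2$. Since $\omega'\ge-\omega^2$, for $u\in[s-\tau,s]$ we have $\omega(s)\ge\omega(u)/(1+\tau\omega(u))$, and hence $\omega(u)\le2\omega(s)$. It follows that
$$\frac\kappa2\le\tau\int_{s-\tau}^s(\omega'+\omega^2)\le\tau\omega(s)+4\tau^2\omega(s)^2\le3\tau\omega(s).$$
This proves the claim. Thus $H\le(6/\kappa)^2\omega^2$, which gives the result. ∎

The endpoint is needed only in dimension 5. It is akin to the critical Lieb–Thirring inequality on the line [We].

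## 4 Small data solutions of the Vlasov–Poisson system

### 4.1 The norms

We use the exponents
$$(p,r,\theta)=(3,2,1)\ \text{ if }n=3,\qquad(p,r,\theta)=\Big(\frac{n-1}2,\frac{n-2}2,2\Big)\ \text{ if }n\ge4.$$
They satisfy
$$\theta(p+1)=n+1,\qquad p-1-\frac2n=(r-1)\Big(1+\frac1n\Big).\tag{8}$$
For $0\le t_1\le T\le T_*$, define
$$\mathcal X(t_1,T)=\begin{cases}\Lambda\displaystyle\int_{t_1}^Tt^4\|\rho(|f|)\|_{L^3}^3\,dt,&n=3,\\[3mm]\Lambda\displaystyle\int_{t_1}^T\|\rho(|f|)\|_{L^p}^p\,dt,&n\ge4.\end{cases}$$
In the conformal frame, these become
$$\mathcal X=\Lambda\int\|\varrho\|_{L^3}^3\,ds\quad(n=3),\qquad\mathcal X=\Lambda\int a^{p+1}\|\varrho\|^p_{L^p}\,ds\quad(n\ge4).\tag{9}$$
The system (1), the quantity $\mathcal A$ and the quantity $\mathcal X(0,T_*)$ are invariant under the scalings
$$f\mapsto\lambda^2\nu^nf(\lambda t,\lambda\nu x,\nu v),\qquad\lambda,\nu>0.\tag{10}$$

For $n\ne4$, the hypothesis on the data enters only through the next lemma. We write $\xi=x$ if $n=3$ and $\xi=v$ if $n\ge5$.

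**Lemma 4.1.** *Let $n\ne4$. There are Borel functions $\ell\ge0$ on $\mathbb R^{2n}$ and $\psi_\lambda\ge0$ on $\mathbb R^n$, for $\lambda>0$, such that*
$$|f_0|\le\psi_\lambda(\xi)\ \text{ on }\{\ell\le\lambda\},\qquad\int\psi_\lambda\le\lambda,\qquad\Lambda\int\ell^{r-1}dm\lesssim\mathcal A[f_0].$$

*Proof.* If the minimum defining $\mathcal A$ is attained by the moment, take $\ell=\Lambda|B_1||\xi|^n$ and $\psi_\lambda=\Lambda1_{\{\ell\le\lambda\}}$, where $B_1$ is the unit ball.

Otherwise, let $F(\xi)$ be the $L^r$ norm of $f_0$ in the other variable. Take $\ell=\|F\|_{L^1}|f_0|/F(\xi)$, with $0/0=0$, and $\psi_\lambda=\lambda F/\|F\|_{L^1}$. Then $\int\ell^{r-1}dm=\|F\|_{L^1}^r$. ∎

### 4.2 The main results

Theorem 1.1 follows from the next two statements.

**Theorem 4.2.** *Let $n\ge3$. If $\mathcal A[f_0]\le\epsilon_n$, then*
$$t^n\|\rho(|f|)(t)\|_{L^\infty}\le2\|f_0\|_{L^1_xL^\infty_v}\qquad\text{for }0<t<T_*.$$
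*If $n\ne4$, we also have $\mathcal X(0,T_*)\lesssim\mathcal A[f_0]^{1+1/n}$.*

**Theorem 4.3.** *Let $n\ge3$, and let $f_0\in\mathcal S$ be of any size. The following are equivalent:*

*(a) $\mathcal X(0,T_*)<\infty$;*

*(b) $\sup_{0\le t<T_*}t^n\|\rho(|f|)(t)\|_{L^\infty}<\infty$.*

*They imply that $T_*=\infty$ and that items 2–4 of Theorem 1.1 hold.*

The moment in the hypothesis has the lowest possible order.

**Proposition 4.4.** *Let $\mu=1$, $\epsilon>0$ and $l\ge0$. Let $0\le k<3$ if $n=3$, and $0\le k<n(n-4)/2$ if $n\ge5$. There is $f_0\in C_c^\infty$ with $0\le f_0\le1$ for which (b) fails, and*
$$\iint\langle x\rangle^k\langle v\rangle^lf_0\le\epsilon\quad(n=3),\qquad\iint\langle v\rangle^k\langle x\rangle^lf_0\le\epsilon\quad(n\ge5).$$

*Proof.* A large multiple of a nonnegative bump function has negative energy $\frac12\iint|v|^2f-\frac12\int|\nabla\phi|^2$. Using (10), we obtain such a datum $F$ with $0\le F\le1$.

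Condition (b) fails for $F$. Otherwise the solution would be global by Theorem 4.3, with
$$\int|\nabla\phi|^2\lesssim\|\rho\|_{L^1}^{1+2/n}\|\rho\|_{L^\infty}^{1-2/n}\to0,$$
which contradicts the conservation of energy.

By (10), condition (b) also fails for $F(x/R,R^2v)$ if $n=3$, and for $F(R^{(n-2)/2}x,v/R)$ if $n\ge5$. As $R\to\infty$, the stated integrals are $O(R^{k-3})$ and $O(R^{k-n(n-4)/2})$ respectively. ∎

**Remark 4.5.** Let $K[f_0]=\int_0^\infty t\int f_0(-tv,v)\,dv\,dt$. For the free solution, $K\lesssim\int_0^\infty t\|\nabla^2\phi\|_{L^\infty}dt$. The functional $K$ is linear and invariant under (10).

Take a bump function $F\ge0$ supported in $\{1<|v|<2\}$ with $K[F]>0$. Rescale $\eta F$ by (10) with $\nu=2^j$ and $\eta\lambda^2\nu^n=1$, and sum over $1\le j\le L$. The summands have the same height and disjoint supports. Their sum therefore has $\mathcal A\le C_FL\eta^{r+1}$ and $K=L\eta K[F]$. With $\eta=L^{-3/4}$, we get $\mathcal A\to0$ and $K\to\infty$ as $L\to\infty$.

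## 5 Proof of the density estimates

### 5.1 The space-time bound

**Proposition 5.1.** *Let $n\ne4$ and $0<T<T_*$. Then $\mathcal X=\mathcal X(0,T)$ satisfies*
$$\mathcal X\lesssim\mathcal A[f_0]^{1+1/n}+\mathcal X^p.$$

*Proof.* Take $t_1=0$. Use the conformal frame if $n=3$ and the Galilean frame if $n\ge5$, and let $S$ be the value of $s$ at time $T$. In both cases $\pi=\pm\xi$, and
$$\mathcal X=\Lambda\int_{s_0}^S\!\!\int\varrho^p\,dy\,ds,\qquad(s-u)\,a(u)\le(s-u)^{\theta-1}\quad\text{for }u<s.\tag{11}$$
For $n=3$, the last inequality reads $s-u\le|u|$, which holds because $s<0$.

*The good part.* By (6) and Lemma 4.1, $\varrho^{\rm g}_{\{\ell\le\lambda\}}\le\frac32\lambda$. Hence
$$\{\varrho^{\rm g}>3\lambda\}\subset\{\varrho^{\rm g}_{\{\ell>\lambda\}}>\lambda\}.$$
Lemma 3.2 and (8) give
$$\Lambda\iint(\varrho^{\rm g})^p\lesssim\int_0^\infty\Big(\Lambda\,\lambda^{r-1}m\{\ell>\lambda\}\Big)^{1+1/n}\frac{d\lambda}\lambda\lesssim\mathcal A[f_0]^{1+1/n}.\tag{12}$$
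In the last step we used $r>1$: both the supremum of $\lambda^{r-1}m\{\ell>\lambda\}$ and its integral against $d\lambda/\lambda$ are $\lesssim\int\ell^{r-1}dm$.

*The bad part.* For each label $z$, put $\gamma_z(u)=G(u,Y(u,z))$ on $(s_0,S]$ and $\gamma_z=0$ elsewhere. Let $H(s,z)$ be the function associated with $\gamma_z$ in Lemma 3.4.

Fix $(s,y)$ and $\tau>0$. Divide $(s_0,s)$ into the remote past $J$, where $s-u>\tau$, and the recent past $J'$, where $s-u\le\tau$. Apply (7) with $q=p$, then (11) and Hölder's inequality in time. Since $\theta p-n-1=-\theta$, we get
$$\Lambda|\Omega_J|\lesssim\mathcal X\Big(\int_\tau^\infty\varsigma^{\frac{(\theta-1)p-n}{p-1}}\,d\varsigma\Big)^{p-1}\lesssim\mathcal X\tau^{-\theta}.$$
On the other hand, (11) shows that $H(s,w)\ge\tau^{-\theta}$ for $w\in\Omega_{J'}$. By Lemma 3.3,
$$\varrho^{\rm b}(s,y)\lesssim\mathcal X\tau^{-\theta}+\tau^{\theta(p-1)}\int H^{p-1}|g|\,dw.$$
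Optimizing in $\tau$ gives the pointwise bound
$$(\varrho^{\rm b})^p\lesssim\mathcal X^{p-1}\int H^{p-1}|g|\,dw.$$

We integrate in $(s,y)$, pass to labels, and apply Lemma 3.4 with $q=p-1$. Here $q>1$ unless $n=5$. If $n=5$, then $q=1$, $\theta=2$, and $\gamma_z$ is bounded with compact support, so the lemma still applies. We obtain
$$\iint(\varrho^{\rm b})^p\lesssim\mathcal X^{p-1}\iint\gamma_z(s)^{p-1}\,ds\,dm=\mathcal X^{p-1}\iint\varrho\,G^{p-1}\,dy\,ds.$$
By Hölder's inequality and (4), the last integral is $\lesssim\iint\varrho^p$. Thus $\Lambda\iint(\varrho^{\rm b})^p\lesssim\mathcal X^p$. Together with (12), this proves the proposition. ∎

### 5.2 The pointwise bound

**Proposition 5.2.** *Let $n\ge3$ and $0\le t_1<T<T_*$. Set*
$$D=\sup_{t_1<t\le T}t^n\|\rho(|f|)(t)\|_{L^\infty},\qquad D_0=\int\sup_v|f(t_1,x+t_1v,v)|\,dx.$$
*Then*
$$D\le\tfrac32D_0+C_n\,\mathcal X(t_1,T)\,D.$$
*If $n=4$, the same holds with $\mathcal A[f_0]$ in place of $\mathcal X(t_1,T)$.*

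*Proof.* We use the conformal frame started at $t_1$, in every dimension. Then $D=\sup\varrho$, and $0<D<\infty$. Since
$$|f_0(z)|\le\sup_v|f(t_1,-\pi(z)+t_1v,v)|,$$
estimate (6) gives $\varrho^{\rm g}\le\frac32D_0$. It remains to bound $\varrho^{\rm b}$ at a fixed point $(s,y)$. Write $\tau=s-u$ and
$$\zeta=D\tau\quad(n=3),\qquad\zeta=D\tau^2a(s-\tau)\quad(n\ge4).$$
For $n\ge4$, $a(s-\tau)=(|s|+\tau)^{n-4}$ is nondecreasing in $\tau$. In all cases, therefore, $\zeta$ increases with $\tau$ and $d\tau/\tau\le d\zeta/\zeta$.

Let $q\ge p$, and let $I(u)$ be the integrand in (9), so that $\mathcal X(t_1,T)=\Lambda\int I$. From $\|\varrho\|_{L^q}^q\le D^{q-p}\|\varrho\|_{L^p}^p$ we get
$$\big(\tau^{1-n/q}\,a\,\|\varrho\|_{L^q}\big)^q\le I\,D\,\zeta^{q-p-1}\,\tau^{1-q}.$$
For $n=3$ this uses $\tau a\le1$, and for $n\ge4$ it uses $2(p+1)=n+1$. By (7) and Hölder's inequality,
$$\Lambda|\Omega_J|\lesssim\mathcal X(t_1,T)\,D\,\Big(\int_J\zeta^{\frac{q-p-1}{q-1}}\,\frac{d\tau}\tau\Big)^{q-1}.$$
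Choose $q=p$ on $J=\{\zeta>1\}$ and $q=p+2$ on $J'=\{\zeta\le1\}$. Both integrals are bounded by a constant depending only on $n$. By Lemma 3.3,
$$\varrho^{\rm b}\le\Lambda\big(|\Omega_J|+|\Omega_{J'}|\big)\lesssim\mathcal X(t_1,T)\,D.$$

If $n=4$, we can instead insert $\|\varrho\|_{L^q}^q\le\|f_0\|_{L^1}D^{q-1}$ into (7). This gives
$$\Lambda|\Omega_J|\lesssim\mathcal A[f_0]\,D\,\Big(\int_J\zeta^{1-2/q}\,\frac{d\tau}\tau\Big)^q.$$
We conclude by choosing $q=3/2$ on $\{\zeta>1\}$ and $q=3$ on $\{\zeta\le1\}$. ∎

### 5.3 Conclusion of the density estimates

*Proof of Theorem 4.2.* Let $n\ne4$. The function $T\mapsto\mathcal X(0,T)$ is continuous on $[0,T_*)$ and vanishes at $0$. Since $p>1$, Proposition 5.1 and a continuity argument give $\mathcal X(0,T_*)\lesssim\mathcal A[f_0]^{1+1/n}$ when $\epsilon_n$ is small.

Now let $n\ge3$ and apply Proposition 5.2 with $t_1=0$, using its last assertion if $n=4$. For $\epsilon_n$ small we get $D\le\frac32D_0+\frac14D$. Hence $D\le2D_0=2\|f_0\|_{L^1_xL^\infty_v}$. ∎

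*Proof of the equivalence in Theorem 4.3.* Assume (a), and choose $t_1<T_*$ with $C_n\mathcal X(t_1,T_*)\le1/4$. Proposition 5.2 bounds $t^n\|\rho(|f|)\|_{L^\infty}$ on $(t_1,T_*)$, which gives (b).

Conversely, (b) and the conservation of $\|f\|_{L^1}$ give $\|\rho(|f|)\|_{L^p}^p\le C(1+t)^{-n(p-1)}$. The exponent $n(p-1)$ equals $6$ if $n=3$ and is at least $2$ if $n\ge4$. This gives (a). ∎

## 6 Derivatives and scattering

We now assume (b) and prove the remaining assertions of Theorem 4.3. Constants may depend on the solution.

### 6.1 Propagation of regularity

Consider either frame on an interval $[s_1,s_2)$ of length at most 1, on which the solution exists. Put $\sigma=s_2-s$. We call a quantity *slow* if it is $O(\sigma^{-\eta})$ for every $\eta>0$. Products of slow quantities are slow, and slow quantities are integrable in $s$.

**Lemma 6.1.** *If $a\le1/\sigma$ and $\varrho$ is bounded on $[s_1,s_2)\times\mathbb R^n$, then every Schwartz seminorm of $g(s)$ is slow.*

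*Proof.* In this proof we label the characteristics $(Y,W)$ by their value $z$ at time $s_1$. The field $E$ is bounded, since $\varrho$ is bounded in $L^1\cap L^\infty$. By (2), $\langle(Y,W)\rangle$ and $\langle z\rangle$ are comparable up to a factor $C\log(e/\sigma)$. It therefore suffices to show, for each fixed $K>n$, that
$$P_j(s)=\sup_z\ \langle z\rangle^K\sum_{|\alpha|+|\beta|=j}|\partial_y^\alpha\partial_w^\beta g|(s,Y,W)$$
is slow for all $j$. The quantity $P_0$ is constant. Let $j\ge1$, and assume that $P_0,\dots,P_{j-1}$ are slow.

Write $\rho=\int g\,dw$. Then $\|\nabla^i\rho\|_{L^\infty}\lesssim\log^K(e/\sigma)P_i$. For $i,k\ge1$, a Littlewood–Paley decomposition cut at the frequencies $1$ and $2^k$ gives
$$\|\nabla^iE\|_{L^\infty}\lesssim\|\rho\|_{L^1}+k\|\nabla^{i-1}\rho\|_{L^\infty}+2^{-k}\|\nabla^i\rho\|_{L^\infty}.$$
Hence $\|\nabla^iE\|_{L^\infty}$ is slow for $i<j$. Choosing $2^k\sim e+P_j$, we see that $\|\nabla^jE\|_{L^\infty}$ is at most a slow quantity times $\log(e+P_j)$.

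The derivative of $\partial_y^\alpha\partial_w^\beta g$ along a characteristic is
$$-\sum_i\beta_i\,\partial_y^{\alpha+e_i}\partial_w^{\beta-e_i}g-a\sum_{0<\alpha'\le\alpha}\binom{\alpha}{\alpha'}\partial^{\alpha'}E\cdot\nabla_w\partial_y^{\alpha-\alpha'}\partial_w^\beta g.\tag{13}$$
Fix $0<\eta<1$ and set
$$Q(s)=e+\sup_z\ \langle z\rangle^K\sum_{|\alpha|+|\beta|=j}\sigma^{\eta|\alpha|}|\partial_y^\alpha\partial_w^\beta g|(s,Y,W).$$
Then $P_j\le\sigma^{-j\eta}Q$. After multiplication by $\langle z\rangle^K\sigma^{\eta|\alpha|}$, the terms of (13) are bounded as follows.

- The first sum is $O(\sigma^{-\eta}Q)$.
- The terms with $|\alpha'|=1$ are $O(\sigma^{\eta-1}\|\nabla E\|_{L^\infty}Q)$.
- The terms with $|\alpha'|\ge2$ contain at most $j-1$ derivatives of $g$. They are at most $\sigma^{\eta-1}\log Q$ times a slow quantity.

The weights $\sigma^{\eta|\alpha|}$ are nonincreasing in $s$. Integrating along characteristics, we obtain
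$$Q(s)\le Q(s_1)+C\int_{s_1}^s\big(\sigma^{-\eta}+\sigma^{\eta/2-1}\big)\,Q\log Q\,ds'.$$
The coefficient is integrable, so Osgood's lemma bounds $Q$. Thus $P_j=O(\sigma^{-j\eta})$ for every $\eta\in(0,1)$, and $P_j$ is slow. ∎

### 6.2 Global existence and decay

Suppose that $T_*<\infty$. By (b), Lemma 6.1 applies in the Galilean frame with $s_2=T_*$. By (1), every Schwartz seminorm of $\partial_tf$ is then slow, so $f(t)$ converges in $\mathcal S$ as $t\uparrow T_*$. The local theory extends the solution, which is a contradiction. Hence $T_*=\infty$.

Now apply the lemma in the conformal frame on $[-1,0)$, where $\sigma=1/t$. Every Schwartz seminorm of
$$\partial_s\int g\,dw=-\nabla_y\cdot\int wg\,dw$$
is slow. Therefore $\int g\,dw$ is bounded in $\mathcal S(\mathbb R^n)$ and converges there as $s\uparrow0$, at the rate $O(\sigma^{1-\eta})$ for every $\eta>0$. Convolution with the gradient of the Newtonian kernel gives
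$$|\partial^\alpha E(s,y)|\lesssim\langle y\rangle^{1-n-|\alpha|}.$$
It also gives a limit $E_\infty$ of $E$, with bounded derivatives, such that $\sigma^{-1}\|\partial^\alpha(E-E_\infty)\|_{L^\infty}$ is slow for all $\alpha$.

Since
$$\rho(f)(t,x)=t^{-n}\int g(s,x/t,w)\,dw,\qquad\mu\nabla\phi(t,x)=t^{1-n}E(s,x/t),$$
items 2 and 3 of Theorem 1.1 follow for $t\ge1$. For $t\le1$ they follow from $f\in C([0,1];\mathcal S)$.

### 6.3 Scattering when $n\ge4$

Here $h(t,x,v)=g(s,v+\sigma x,-x)$, and
$$\partial_sh=-a\,(E\cdot\nabla_wg)(s,v+\sigma x,-x).$$
As $a\le1$, every Schwartz seminorm of $\partial_sh$ is slow, hence integrable up to $s=0$. This proves item 4.

### 6.4 The three-dimensional case

Here $a=1/\sigma$, and $h(t,x,v)=g(s,y,w)$ with
$$w=-x+E_\infty(v)\log(1/\sigma),\qquad y=v-\sigma w.$$
At fixed $(x,v)$ we have $\partial_sw=E_\infty(v)/\sigma$ and $\partial_sy=w-E_\infty(v)$. The equation for $g$ then gives
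$$\partial_sh=-E_\infty(y+\sigma w)\cdot\nabla_yg+\frac{E_\infty(y+\sigma w)-E(s,y)}{\sigma}\cdot\nabla_wg.$$
The quotient equals
$$\int_0^1(w\cdot\nabla)E_\infty(y+\vartheta\sigma w)\,d\vartheta+\frac{E_\infty(y)-E(s,y)}\sigma.$$
By Section 6.2, it and each of its derivatives are at most $\langle w\rangle$ times a slow quantity. Thus the Schwartz seminorms of $\partial_sh$ in the variables $(y,w)$ are slow.

The derivatives of the map $(x,v)\mapsto(y,w)$ are $O(\log(e/\sigma))$, and $\langle(x,v)\rangle\lesssim\log(e/\sigma)\langle(y,w)\rangle$. So the seminorms of $\partial_sh$ in the variables $(x,v)$ are slow as well. Integrating up to $s=0$ proves item 4. This completes the proofs of Theorems 4.3 and 1.1. ∎
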